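\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theo}[intro]{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\ricm}{Ric_-}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}
\newcommand{\dv}{\,\mathrm{dv}}
\def\bS{\mathbb S}
\def\cC{\mathcal C}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Euclidean volume growth and the Bochner formula]{Euclidean volume growth from a gauge and the Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Carron's theorem on the Euclidean volume growth of complete manifolds that satisfy a Sobolev inequality and a gaugeability condition on the Ricci curvature. The Bochner formula is applied once, in the original metric, to a function whose gradient has the gauge for its length.
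\par
R\'ESUM\'E: Nous donnons une preuve courte d'un th\'eor\`eme de G.~Carron sur la croissance euclidienne du volume. La formule de Bochner y est appliqu\'ee une seule fois, dans la m\'etrique initiale, \`a une fonction dont le gradient a pour norme la jauge.
\end{abstract}
\maketitle

\footnotetext{\emph{Mots cl\'es:} croissance du volume, jauge, formule de Bochner, \'equation eikonale}

\section{Introduction}

The model for this note is the inequality of R.~Bishop, in which $\omega_n$ denotes the volume of the Euclidean unit ball.

\begin{thm}
A complete Riemannian manifold $(M^n,g)$ with $\ricci\ge0$ satisfies $\vol B(x,R)\le\omega_nR^n$ for all $x\in M$ and $R\ge0$.
\end{thm}

On surfaces, P.~Castillon \cite{Cast} showed that quadratic area growth persists when the sign condition on the curvature is weakened to a spectral one. G.~Carron \cite{Car} found a counterpart in dimension $n\ge3$, under two hypotheses. The first is the Sobolev inequality
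\begin{equation}\label{Sob}\tag{Sob}
\forall\psi\in\cC_0^\infty(M)\colon\quad
\mu\Big(\int_M|\psi|^{\frac{2n}{n-2}}\dv_g\Big)^{1-\frac2n}\le\int_M|d\psi|^2\dv_g .
\end{equation}
The second involves the nonnegative Laplacian $\Delta=-\dive\nabla$ and the smallest function $\ricm\ge0$ such that $\ricci\ge-\ricm g$. The operator $\Delta-\lambda\ricm$ is called \emph{gaugeable} with constant $\gamma$ if there is a function $h$, the \emph{gauge}, such that
$$\Delta h=\lambda\ricm h\qquad\text{and}\qquad1\le h\le\gamma .$$
Our purpose is to reprove the first main theorem of \cite{Car}.

\begin{theo}[Carron]\label{main}
Let $(M^n,g)$ be complete, with $n\ge3$. Suppose that \eqref{Sob} holds and that $\Delta-(n-2)(1+\delta)\ricm$ is gaugeable with constant $\gamma$ for some $\delta>0$. Then
$$\forall x\in M,\ \forall R\ge0\colon\quad\theta^{-1}R^n\le\vol B(x,R)\le\theta R^n,$$
where one can take $\theta=\max\big\{\omega_n\gamma^{2n-2},\,(2^n/\mu)^{n/2}\big\}$.
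\end{theo}

The lower bound is a classical consequence of \eqref{Sob}. The difficulty lies in the upper bound, which we obtain in the following form.

\begin{theo}\label{upper}
Let $(M^n,g)$ be complete, with $n\ge3$, and let $h\in\cC^2(M)$ satisfy $1\le h\le\gamma$ and $\Delta h\ge\ricm h$. Then
$$\forall x\in M,\ \forall R\ge0\colon\quad\vol B(x,R)\le\omega_n\gamma^{2n-2}R^n .$$
\end{theo}

We know of three earlier routes to the upper bound in Theorem~\ref{main}.
\begin{enumerate}[a)]
\item The proof in \cite{Car} (see also the survey \cite{CarSurvey}) estimates the gradient of the Green kernel $G$. It uses heat kernel bounds, Moser iteration, a bootstrap based on a Hardy inequality, and decay estimates of Agmon type.

\item Following G.~Carron, I.~Mondello and D.~Tewodrose \cite{CMT}, one can use the gauge to change both the metric and the measure. The transformation laws for the Ricci tensor and the Hessian show that the new space has nonnegative Bakry--\'Emery tensor and a bounded potential. N.~Yang's volume estimate \cite{Yang} for such spaces then applies. This was pointed out, under a Kato bound, by D.~Impera, M.~Rimoldi and G.~Veronelli \cite[\S1.3 and Proposition~3.3]{IRV}.

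\item From the same transformation laws, H.~Hong and G.~Wang \cite{HW} derive a Riccati formula for a weighted Jacobian along the geodesics of a conformal metric. A Sturm comparison then bounds the weighted volume of their ``mixed radial balls''. This is the work closest to ours. For smooth $h$, Theorem~\ref{upper} follows from \cite[Theorem~1.1]{HW}, up to the value of the constant.
\end{enumerate}

In a), one prescribes $\Delta G$ and uses the Bochner formula to estimate $|dG|$. We exchange the two roles: we prescribe
$$|d\rho|=h$$
and use the Bochner formula to estimate $\Delta\rho$. The curvature then enters through $h\,(\Delta h-\ricm h)$, whose sign is exactly the hypothesis. What remains is the textbook proof of Bishop's inequality with one extra term, and an integrating factor removes that term.

The solution $\rho$ is a distance function of the metric $h^2g$, so our curves are of the same kind as those in b) and c). Their use under spectral hypotheses goes back at least to \cite{FC,SY}. The quantity $Q$ of \S\ref{density} is the monotone quantity of \cite[Lemma~2.2]{HW}, and it has a counterpart in the weighted comparison theory of W.~Wylie and D.~Yeroshkin \cite{WY}. We claim neither of these ideas. The simplification over b) and c) is that no curvature or Hessian of a second metric is ever computed, and that no weighted Ricci tensor, model equation or intermediate family of domains is needed. The gauge is used as it is given, without choosing a power of it.

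The same computation covers gauges that are only $\cC^2$. This matters because $\ricm$ is in general not smooth. It also gives the other global volume bound of \cite{Car}, where the gauge exists only near infinity.

\begin{theo}\label{infinity}
Let $(M^n,g)$ be complete, with $n\ge3$, and let $K\subset M$ be compact. Suppose that $h\in\cC^2(M\setminus K)$ satisfies $1\le h\le\gamma$ and $\Delta h\ge\ricm h$. Then for each $o\in M$ there is a constant $C$ such that $\vol B(o,R)\le CR^n$ for all $R\ge0$.
\end{theo}

Section~\ref{prelim} fixes the notation and recalls the standard facts that we use. Theorems~\ref{main} and~\ref{upper} are proved in Section~\ref{volume}. The last section, on which these proofs do not depend, contains the proof of Theorem~\ref{infinity} and a remark on the coefficient of $\ricm$.

\section{Preliminaries}\label{prelim}

Throughout, $(M^n,g)$ is smooth, connected and complete, and $n\ge3$. Norms, gradients, divergences, curvatures, balls and volumes always refer to $g$.

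\subsection{The Bochner formula}
If $X$ is the gradient of a smooth function, then
\begin{equation}\label{bochner}
-\tfrac12\Delta|X|^2=X(\dive X)+|\nabla X|^2+\ricci(X,X).
\end{equation}
Moreover $\nabla_XX=\frac12\nabla|X|^2$, by the symmetry of the Hessian.

\subsection{Sobolev inequality}
The following lemma is due to K.~Akutagawa \cite{Aku} and G.~Carron \cite{CarFK}. We recall the usual proof.

\begin{lem}\label{lower}
If \eqref{Sob} holds, then $\vol B(x,R)\ge cR^n$ with $c=(2^{-n}\mu)^{n/2}$.
\end{lem}

\begin{proof}
Testing \eqref{Sob} on the compactly supported Lipschitz function $(R-d(x,\cdot))_+$ gives
$$\mu\,\frac{R^2}{4}\,\big(\vol B(x,R/2)\big)^{1-\frac2n}\le\vol B(x,R).$$
For $v(R)=\vol B(x,R)/(cR^n)$, this reads $v(R)\ge v(R/2)^{1-2/n}$. Hence $v(R)\ge v(2^{-k}R)^{(1-2/n)^k}$ for every $k\ge1$. The right-hand side tends to $1$, because $v(2^{-k}R)\to\omega_n/c>0$.
\end{proof}

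\subsection{Gauges}\label{gauges}
The function $\ricm$ is locally Lipschitz. By elliptic regularity, a gauge, taken in $W^{2,p}_{\mathrm{loc}}$ as in \cite{Car}, is therefore of class $\cC^2$ \cite[Theorem~9.19]{GT}.

For a positive $\cC^2$ function $u$, we set
$$W_u=\Big(\ricm-\frac{\Delta u}{u}\Big)_+ .$$
Thus $W_u=0$ exactly where $\Delta u\ge\ricm u$. A $\cC^2$ function $h\colon M\to[1,\gamma]$ is the limit, in $\cC^2$ on compact sets, of smooth functions $u\colon M\to[1,\gamma]$: mollify in charts and glue with a partition of unity. Along such an approximation, $W_u\to W_h$ uniformly on compact sets.

\subsection{Polar coordinates}\label{polar}
Let $u\colon M\to[1,\gamma]$ be smooth and let $o\in M$. The metric $u^2g$ is complete, and its distance $\rho$ to the point $o$ satisfies
\begin{equation}\label{distances}
d(o,\cdot)\le\rho\le\gamma\,d(o,\cdot).
\end{equation}
We use the geodesic polar coordinates $(r,\sigma)$ of this metric \cite[Chapter~III]{Chavel}. They identify an open subset of full measure of $M$ with a set $\{\sigma\in\bS^{n-1},\ 0<r<\ell(\sigma)\}$, on which $\rho=r$. There we write
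$$\dv_g=J(r,\sigma)\,dr\,d\sigma,\qquad X=\nabla\rho,$$
where $d\sigma$ is the standard measure, of total mass $n\omega_n$. The gradient of $\rho$ for $u^2g$ is $\partial_r$, so
\begin{equation}\label{X}
X=u^2\partial_r,\qquad|X|=u,\qquad\dive X=\frac{\partial_r(u^2J)}{J}.
\end{equation}
Finally, $J/r^{n-1}$ is the density of $\dv_g$ in normal coordinates for $u^2g$. It is therefore smooth up to $r=0$, where it equals $u(o)^{-n}$.

\section{Volume growth estimate}\label{volume}

\subsection{The setting}
We keep the notation of \S\ref{polar}. Everything will follow from one pointwise estimate.

\begin{prop}\label{key}
For every smooth function $u\colon M\to[1,\gamma]$ and $0<r<\ell(\sigma)$,
$$J(r,\sigma)\le\gamma^{n-2}\,r^{n-1}\exp\Big(\int_0^r s\,W_u(s,\sigma)\,ds\Big).$$
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{upper}, assuming Proposition \ref{key}]
Let $h$ be as in Theorem~\ref{upper}, so that $W_h=0$. Fix $o\in M$, $R>0$ and $\varepsilon>0$. By \S\ref{gauges}, there is a smooth $u\colon M\to[1,\gamma]$ with $W_u\le\varepsilon$ on $B(o,\gamma R)$. By \eqref{distances},
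$$B(o,R)\subset\{\rho<\gamma R\}\subset B(o,\gamma R).$$
Integrating the proposition over $\{\rho<\gamma R\}$, we find
$$\vol B(o,R)\le\omega_n\gamma^{n-2}(\gamma R)^n\,e^{\varepsilon\gamma^2R^2/2}.$$
Letting $\varepsilon\to0$ proves Theorem~\ref{upper}.

In Theorem~\ref{main} we have $(n-2)(1+\delta)\ge1$, so the gauge satisfies $\Delta h\ge\ricm h$. The upper bound is then Theorem~\ref{upper}, and the lower bound is Lemma~\ref{lower}.
\end{proof}

We now prove Proposition~\ref{key}. A dot denotes the derivative along $X$, that is $\dot f=u^2\partial_rf$, and we put $m=\dive X$.

\subsection{A differential inequality}\label{differential}
Since $|X|=u$, the left-hand side of \eqref{bochner} equals $|du|^2-u\Delta u$. Hence
\begin{equation}\label{first}
\dot m+|\nabla X|^2-|du|^2=-u\Delta u-\ricci(X,X)\le W_u\,u^2 .
\end{equation}
Complete $\nu=X/u$ to an orthonormal basis $(e_1,\dots,e_{n-1},\nu)$. From $\nabla_XX=u\nabla u$ we get $\nabla_\nu X=\nabla u$, and in particular $\la\nabla_\nu X,\nu\ra=\dot u/u$. By the Cauchy--Schwarz inequality,
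\begin{equation}\label{second}
|\nabla X|^2-|du|^2=\sum_{i<n}|\nabla_{e_i}X|^2
\ge\sum_{i<n}\la\nabla_{e_i}X,e_i\ra^2
\ge\frac{1}{n-1}\Big(m-\frac{\dot u}{u}\Big)^2 .
\end{equation}
We insert this in \eqref{first}, expand the square and discard $(\dot u/u)^2$:
\begin{equation}\label{riccati}
\dot m+\frac{m^2}{n-1}-\frac{2m}{n-1}\,\frac{\dot u}{u}\le W_u\,u^2 .
\end{equation}

\subsection{Bound on the volume density}\label{density}
Define
$$z=(u^2J)^{\frac1{n-1}}\qquad\text{and}\qquad Q=u^{-\frac2{n-1}}\,\dot z=u^{\frac{2(n-2)}{n-1}}\,\partial_rz .$$
By \eqref{X} we have $m=(n-1)\dot z/z$. So the left-hand side of \eqref{riccati} is
$$(n-1)\frac{\ddot z}{z}-2\,\frac{\dot z\,\dot u}{z\,u}=(n-1)\,u^{\frac2{n-1}}\,\frac{\dot Q}{z}.$$
As $\dot Q=u^2\partial_rQ$ and $u\ge1$, we obtain $\partial_rQ\le W_u\,z/(n-1)$.

Fix $\sigma$. By \S\ref{polar}, at $r=0$ we have $z=0$ and $\partial_rz=u(o)^{-\frac{n-2}{n-1}}$, hence $Q=u(o)^{\frac{n-2}{n-1}}$. Therefore
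$$Q\le w,\qquad\text{where}\quad w(r)=\gamma^{\frac{n-2}{n-1}}+\frac1{n-1}\int_0^rW_u\,z\,ds .$$
The function $w$ is positive and nondecreasing, and $u\ge1$. So $\partial_rz\le w$, and then $z\le rw$. It follows that $(n-1)\,w'/w\le rW_u$, and
$$J\le z^{n-1}\le r^{n-1}w^{n-1}\le\gamma^{n-2}r^{n-1}\exp\Big(\int_0^rs\,W_u\,ds\Big).$$
This proves Proposition~\ref{key}.\qed

\section{Further consequences}

\subsection{Proof of Theorem \ref{infinity}}
Choose $\chi\in\cC_0^\infty(M)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Replacing $h$ by $\chi+(1-\chi)h$, we may assume that $h\colon M\to[1,\gamma]$ is $\cC^2$, that $W_h\le\Lambda$ for some constant $\Lambda$, and that $W_h=0$ outside some ball $B(o,R_0)$.

Given $R,\varepsilon>0$, take a smooth $u\colon M\to[1,\gamma]$ with $W_u\le W_h+\varepsilon$ on $B(o,\gamma R)$. By \eqref{distances}, $W_h$ vanishes where $\rho\ge\gamma R_0$. So for $r<\gamma R$, the integral in Proposition~\ref{key} is at most $\gamma^2(\Lambda R_0^2+\varepsilon R^2)/2$. Integrating over $\{\rho<\gamma R\}$ and letting $\varepsilon\to0$, we get
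$$\vol B(o,R)\le\omega_n\gamma^{2n-2}\,e^{\gamma^2\Lambda R_0^2/2}\,R^n .\eqno\qed$$

\subsection{Improvement of the coefficient}
The argument also reaches the range $\lambda\ge\frac{n-2}{n-1}$ of \cite{AX,HW}. Two nonnegative terms were discarded in \S\ref{differential}. The first inequality in \eqref{second} omits
$$\sum_{i<n}\la\nabla_{e_i}X,\nu\ra^2=\sum_{i<n}du(e_i)^2,$$
and \eqref{riccati} omits $du(\nu)^2/(n-1)$. Their sum is at least $|du|^2/(n-1)$; this is the linear algebra behind S.-T.~Yau's refinement of the Kato inequality \cite{Yau}. Hence \eqref{riccati} and Proposition~\ref{key} remain true with $W_u$ replaced by
$$\widetilde W_u=\Big(\ricm-\frac{\Delta u}{u}-\frac{|du|^2}{(n-1)u^2}\Big)_+ .$$

Now let $h\colon M\to[1,\gamma]$ be $\cC^2$, with $\Delta h\ge\lambda\ricm h$ and $\lambda\ge\frac{n-2}{n-1}$. The function $f=h^{1/\lambda}$ satisfies
$$\frac{\Delta f}{f}+(1-\lambda)\frac{|df|^2}{f^2}=\frac{\Delta h}{\lambda h}\ge\ricm,$$
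so $\widetilde W_f=0$. Approximating $f$ by smooth functions as before, we obtain
$$\vol B(x,R)\le\omega_n\,\gamma^{(2n-2)/\lambda}R^n .$$
In particular, the hypotheses of Theorem~\ref{main} give $\vol B(x,R)\le\omega_n\gamma^4R^n$.

\end{document}
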